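\documentclass[11pt]{article}
\usepackage[top=1in,bottom=1.25in,left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sf,bf,medium]{titlesec}
\usepackage{hyperref}

\newcommand\pa{\partial}
\newcommand\bbR{\mathbb R}
\newcommand\bbC{\mathbb C}
\newcommand\lL{\lambda_L}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cS{\mathcal S}
\newcommand\cY{\mathcal Y}
\newcommand\bV{\mathbf V}
\newcommand\bT{\mathbf T}
\newcommand\bq{\mathbf q}
\newcommand\be{\mathbf e}
\newcommand\tn[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand\Re{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
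\numberwithin{equation}{section}

\title{\sffamily\bfseries Nonlocal Type-I Superconductors in the Limit as the London Penetration Depth Goes to 0}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
When the London depth $\lL$ is much shorter than the coherence length, as it is in a clean type-I superconductor, the London equations give way to the nonlocal law of Pippard, or that of Bardeen, Cooper and Schrieffer. This paper determines the limit of the nonlocal law, as $\lL\to0^+,$ for three-dimensional bodies of arbitrary topology. For diffuse surface scattering we find the boundary layer and the first correction to the field of a perfect diamagnet. The effective penetration depth is of order $\lL^{2/3}.$ It is a tensor, which depends on the second fundamental form of the boundary \emph{at leading order}. We compute it in closed form when the coherence length is fixed, and decide exactly when the classical half-space formula is correct. For convex bodies that reflect a fraction $p<1$ of the electrons specularly, the depth is multiplied by $[(1-p)/(1+p)]^{1/3};$ for $p=1$ it is of order $\lL^{4/5}.$ The results for diffuse scattering also give the surface impedance of a curved metal in the extreme anomalous skin effect.
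\end{abstract}

\tableofcontents

\section{Introduction}

A superconductor has two intrinsic lengths, the London penetration depth, $\lL,$ and the coherence length, $\xi_0.$ The London equations make the current proportional to the vector potential at the same point. They apply when the field varies slowly on the scale of the coherence length. Clean type-I materials are in the opposite situation: in aluminum $\lL\approx16$nm, while $\xi_0\approx1600$nm, see~\cite{Ti}. For such materials Pippard~\cite{Pi}, adapting a formula of Chambers~\cite{Ch}, proposed the law
\begin{equation}\label{pippard}
 j(x)=-\frac{3}{4\pi\xi_0\lL^2}\int\frac{R\,(R\cdot A(x'))}{|R|^4}\,e^{-|R|/\xi}\,dx',\qquad R=x'-x.
\end{equation}
Here $\xi^{-1}=\xi_0^{-1}+\ell^{-1},$ with $\ell$ the mean free path. The microscopic theory gives the same law, with a superposition of exponentials in place of $e^{-|R|/\xi},$ see~\cite{BCS,AGD}. The non-exponential field profile that it predicts has been observed directly~\cite{Su}. With an imaginary coefficient, \eqref{pippard} governs the anomalous skin effect in normal metals~\cite{RS,MB}.

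Epstein, Rachh and Wang~\cite{ERW} study the London equations, in a smoothly bounded region, as $\lL\to0^+.$ They show that the field tends to that of a perfect diamagnet, and they construct an approximate solution with a boundary layer of width $\lL.$ Expansions for the related local skin effect are found in~\cite{HJN}. At a fixed coherence length, however, letting $\lL\to0^+$ takes a material out of the range in which a local law holds. In this work we analyze the limit for~\eqref{pippard}.

The classical theory of this limit concerns a half-space. It is due to Reuter and Sondheimer~\cite{RS}, Dingle~\cite{Di} and Pippard~\cite{Pi}. Set
\begin{equation}\label{delta}
 \delta=\Big(\frac{4\xi_0\lL^2}{3\pi}\Big)^{1/3}.
\end{equation}
The effective penetration depth is $\frac{\sqrt3}2\delta$ if the surface scatters electrons diffusely, and $\frac89$ of this if it reflects them specularly. Hartmann and Luttinger~\cite{HL} used the Mellin transform to solve the intermediate cases. It is customary to apply these values to any surface whose radii of curvature are much larger than $\delta.$ We prove the following results.

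\begin{enumerate}
\item For diffuse scattering, and a body of any topology, the field is that of a perfect diamagnet, corrected by a layer of width $\delta$ and by an exterior field of size $\delta.$ The latter is determined by a penetration tensor, $\delta\Lambda_\gamma,$ on the boundary, where $\gamma=\lim\xi^2/\delta\in[0,\infty]$ (Theorem~\ref{thm:main}).
\item The half-space value, $\Lambda_\gamma=\frac{\sqrt3}2\mathrm{Id},$ holds at a point if and only if $\gamma=0$ or no normal curvature is negative there. For fixed $\xi$ we have $\gamma=\infty,$ and the eigenvalue of $\Lambda_\infty$ in a principal direction $e$ is
\begin{equation}\label{closed}
 \frac{\sqrt3}{2}\,\sec^2\Big(\frac{\arccos(1-\nu)}{6}\Big),\qquad
 \nu=\frac1\pi\int_{\{\kappa(\omega)<0\}}(\omega\cdot e)^2\,d\omega .
\end{equation}
Here $\kappa(\omega)$ is the normal curvature in the unit tangent direction $\omega$ (Theorem~\ref{thm:tensor}). This expression is unchanged if the body is enlarged.
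\item The same formul{\ae} hold for the BCS kernel, and for the anomalous skin effect (Corollaries~\ref{cor:bcs} and~\ref{cor:skin}).
\item If a strictly convex body reflects a fraction $p<1$ of the electrons, then the depth is $\frac{\sqrt3}2[(1-p)/(1+p)]^{1/3}\delta.$ If $p=1,$ then it is of order $\lL^{4/5}$ (Theorem~\ref{thm:reflect}). Thus the half-space theory, in which $p$ changes the answer by at most a factor of $\frac89,$ does not describe the limit.
\end{enumerate}

The geometry survives in the limit because the current is carried by electrons that graze the surface. Near a point with radius of curvature $r$ they remain in the layer for a distance $\sqrt{\delta r},$ and this length competes with $\xi.$ For aluminum $\xi_0^2/\delta\approx50\mu$m.

The closest earlier work that we know is Meierovich's physical analysis of the anomalous skin effect in a thin cylindrical wire~\cite{Me}. The role of electrons skipping along a convex wall, and the changes that they cause in the impedance of a wire, go back to that paper; we do not claim these mechanisms as new. Numerical solutions of~\eqref{pippard} in wires appear in~\cite{YMS}. A curvature term like the one in our transport equation was used by Wu and Guo~\cite{WG} for the boundary layer in neutron transport. We know of no earlier rigorous treatment of the limit for a general body, and have not seen~\eqref{closed} elsewhere.

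Section~\ref{sec:prelim} fixes notation, and gives a variational description of the integral in~\eqref{pippard}. Section~\ref{sec:eq} formulates the boundary value problem. Diffuse scattering is analyzed in Section~\ref{sec:diffuse}, and reflecting boundaries in Section~\ref{sec:reflect}. Section~\ref{sec:concl} lists some questions that remain open. An elementary geometric lemma is proved in the appendix.

\section{Mathematical preliminaries}\label{sec:prelim}

Let $\Omega\subset\bbR^3$ be a bounded open set with smooth boundary $\Gamma,$ and outward unit normal $n.$ The boundary may have several components, of any genus. We assume throughout that
\begin{equation}\label{H}
 \text{no straight line has contact of infinite order with }\Gamma.
\end{equation}
This holds for every real analytic boundary, and for every boundary with positive Gauss curvature. Let $z$ be the signed distance to $\Gamma,$ positive in $\Omega.$ In a collar, $|z|<z_0,$ we write $x=y-zn(y),$ with $y\in\Gamma.$ Then $dx=m(y,z)\,dy\,dz,$ with $m=1+O(z).$

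Let $S_y$ be the unit circle in $T_y\Gamma,$ and $\cS$ the unit tangent bundle. The normal curvature, $\kappa(y,\omega)=-\nabla^2z(\omega,\omega),$ is positive on a ball. Over the collar a unit vector is written as $v=\sqrt{1-u^2}\,\omega+u\nabla z,$ with $\omega\in S_y,$ so that $dv=d\omega\,du.$ Along the line $x+sv,$ as long as $|u|\le\frac12,$ we have
\begin{equation}\label{flow}
 \dot z=u,\qquad \dot u=-\kappa(y,\omega)+O(|z|+u^2),\qquad \dot y,\ \dot\omega=O(1).
\end{equation}
The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:geo}
\begin{enumerate}
\item[(a)] There is an $N$ such that every line meets $\Gamma$ in at most $N$ points.
\item[(b)] The open set $U=\{y:\ \kappa(y,\cdot)\not\equiv0\}$ has full measure in $\Gamma.$
\item[(c)] Let $\cS_0$ be the set of $(y,\omega)\in\cS$ such that $\kappa(y,\omega)\ne0,$ and the line $y+s\omega$ is transverse to $\Gamma$ at every intersection with $s\neq0.$ This set is open, and has full measure.
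\item[(d)] For almost every $(y,y')\in\Gamma\times\Gamma,$ the line through $y$ and $y'$ is everywhere transverse to $\Gamma.$
\end{enumerate}
\end{lemma}

Unlabeled norms and inner products are those of $L^2.$ Let $P$ be the orthogonal projection, in $L^2(\Omega;\bbR^3),$ onto the complement of the gradients. We use two standard facts from Hodge theory, see~\cite[Chapter 5]{Ta}. For $a\in H^1(\Omega),$
\begin{equation}\label{hodge}
\begin{split}
 \|Pa\|_{H^1}&\le C(\|\curl a\|+\|Pa\|),\\
 \|a-Pa\|_{H^1}&\le C(\|\dv a\|+\|a\cdot n\|_{H^{1/2}(\Gamma)}).
\end{split}
\end{equation}
If $\Omega$ is convex, then the term $\|Pa\|$ can be omitted.

We always assume that $0<\xi\le\xi_1,$ for a fixed $\xi_1.$ Constants denoted by $C,$ or implied by $O(\cdot),$ do not depend on $\delta$ or $\xi.$ They may depend on fixed test functions.

\subsection{Integrals along chords}

For $a\in L^2(\Omega;\bbR^3)$ we set
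\begin{equation}\label{K}
 Ka(x)=\int_{\{x':\,[x,x']\subset\Omega\}}\frac{R\,(R\cdot a(x'))}{|R|^4}\,e^{-|R|/\xi}\,dx',\qquad Q(a)=\langle Ka,a\rangle .
\end{equation}
A \emph{chord} is a component of the intersection of $\Omega$ with an oriented line. The Liouville measure $dx\,dv$ is the product of arclength and a measure $dL$ on oriented lines. Using polar coordinates for $R$ we see that
\begin{equation}\label{chords}
 Q(a)=\int\sum_{I\subset L}\frac12\int_I\!\int_I e^{-|s-s'|/\xi}h(s)h(s')\,ds\,ds'\,dL,\qquad h=v\cdot a,
\end{equation}
where the sum is over the chords on $L.$ On any interval $I,$ the kernel $\frac12e^{-|s-s'|/\xi}$ is the Green's function of the quadratic form $\int_I(\xi \dot g^2+g^2/\xi)\,ds+\sum_{\pa I}g^2.$ For functions $g(x,v)$ on $\Omega\times S^2$ we therefore define
\[
 D(g)=\int_\Omega\!\int_{S^2}\Big(\xi|v\cdot\nabla g|^2+\frac{g^2}\xi\Big)+\int_\Gamma\!\int_{S^2}|v\cdot n|\,g^2,\qquad j_g(x)=\int_{S^2}v\,g\,dv,
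\]
and obtain
\begin{equation}\label{dual}
 Q(a)=\sup_{D(g)<\infty}\big[2\langle j_g,a\rangle-D(g)\big].
\end{equation}
In particular, $0\le Q(a)\le4\pi\xi\|a\|^2,$ and $|\langle j_g,a\rangle|^2\le D(g)Q(a).$

The next lemma contains the ellipticity that we need, and a bound on the effect of changing the gauge. For $j\in H^1(\Omega)$ let
\[
 \tn j=\xi^{-1/2}\|j\|+\xi^{1/2}\big(\|\dv j\|+\|j\cdot n\|_{H^{1/2}(\Gamma)}\big).
\]

\begin{lemma}\label{lem:ell}
Let $a\in L^2(\Omega;\bbR^3).$
\begin{enumerate}
\item[(a)] For $j\in H^1(\bbR^3),$ with the norms taken on $\bbR^3,$
\[
 |\langle j,a\rangle_\Omega|\le C\big(\|j\|_{\dot H^{1/2}}+\xi^{-1/2}\|j\|+\xi^{1/2}\|\dv j\|\big)\,Q(a)^{1/2}.
\]
\item[(b)] For $j\in H^1(\Omega)$ we have $|\langle j,a-Pa\rangle|\le C\tn j\,Q(a)^{1/2}.$
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $a$ by zero. The kernel $e^{-|s-s'|/\xi}$ is positive definite on the whole line, and a line contains at most $N$ chords. By the Cauchy--Schwarz inequality, $NQ(a)$ is at least the value of~\eqref{chords} with whole lines in place of chords. That value is
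\[
 \frac1{(2\pi)^3}\int_{\bbR^3}\int_{S^2}\frac{\xi\,|v\cdot\hat a(k)|^2}{1+\xi^2(v\cdot k)^2}\,dv\,dk.
\]
The inner integral is comparable to $\xi(1+\xi|k|)^{-1}|\hat a_\perp|^2+\xi(1+\xi^2|k|^2)^{-1}|\hat a_\parallel|^2,$ where $\hat a_\perp,\hat a_\parallel$ are the components perpendicular and parallel to $k.$ This gives (a).

For (b) let $j_0=j-Pj,$ so that $\langle j,a-Pa\rangle=\langle j_0,a\rangle.$ If $g=\frac3{4\pi}v\cdot j_0,$ then $j_g=j_0.$ The trace inequality $\|j_0\|^2_{L^2(\Gamma)}\le C\|j_0\|\|j_0\|_{H^1}$ shows that $D(g)\le C(\xi\|j_0\|^2_{H^1}+\xi^{-1}\|j_0\|^2).$ By~\eqref{hodge} this is at most $C\tn j^2.$
\end{proof}

\section{The Pippard equations}\label{sec:eq}

We use units in which the permeability is 1. Suppose that a smooth, divergence free current, $j^{\rm in},$ is compactly supported outside of $\overline\Omega.$ Let $B_\infty$ be the corresponding field of a perfect diamagnet. It vanishes in $\Omega,$ solves the equations of magneto-statics in the exterior, is tangent to $\Gamma,$ decays at infinity, and has prescribed fluxes through the holes of $\Omega.$ This is the limiting field of~\cite{ERW}, with fluxes prescribed in place of total currents. It satisfies
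\[
 \curl B_\infty=j^{\rm in}+J\,dS_\Gamma,\qquad J=n\times B_\infty\big|_\Gamma,
\]
where $J$ is a smooth tangent vector field, with zero surface divergence. Our results hold for any such $J.$

A vector potential for $B_\infty$ is closed in $\Omega,$ and is absorbed into the phase of the condensate. The Pippard equations, with the same fluxoids, are therefore
\begin{equation}\label{system}
 B=B_\infty-\curl a,\qquad j=\mu Ka,\qquad \curl B=j^{\rm in}+1_\Omega\,j,
\end{equation}
where
\[
 \mu=\frac3{4\pi\xi_0\lL^2}=\frac1{\pi^2\delta^3}.
\]
Restricting the integral in~\eqref{K} to points visible from $x$ is Chambers' rule for \emph{diffuse scattering}: an electron loses its memory when it strikes $\Gamma.$ The gauge of $a$ is one of the unknowns. It is fixed by the conditions $\dv j=0$ and $j\cdot n=0,$ which are contained in the last equation of~\eqref{system}.

These equations have a variational form. A \emph{test field} is a compactly supported $a\in H^1(\bbR^3;\bbR^3).$ Let $\cH$ be the Hilbert space obtained by completing the test fields, modulo null vectors, with respect to
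\[
 \cE(a)=\|\curl a\|^2_{L^2(\bbR^3)}+\mu Q(a).
\]
The maps $\curl$ and $K$ extend to $\cH,$ with values in $L^2.$ Since $J\,dS_\Gamma$ is the curl of an $L^2$-field, the functional $a\mapsto\int_\Gamma J\cdot a$ is bounded on $\cH.$ The weak form of~\eqref{system} states that $a$ represents this functional. Hence there is a unique solution, $a_J\in\cH,$ and it attains
\begin{equation}\label{M}
 M(J)=\sup_a\Big[2\int_\Gamma J\cdot a-\cE(a)\Big]=\cE(a_J)=\int_\Gamma J\cdot a_J.
\end{equation}
The number $\frac12M(J)$ is the amount by which the free energy lies below that of the perfect diamagnet. For the London equations the corresponding quantity, $M(J),$ is asymptotic to $\lL\int_\Gamma|J|^2.$ We therefore regard $M(J)/\int_\Gamma|J|^2$ as the effective penetration depth.

\section{The Limit $\lL\to0^+$ with Diffuse Scattering}\label{sec:diffuse}

In this section the parameters tend to a limit in such a way that
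\begin{equation}\label{regime}
 \xi\le\xi_1,\qquad \delta/\xi\to0,\qquad \xi^2/\delta\to\gamma\in[0,\infty].
\end{equation}
In particular, $\delta\to0.$ For a clean material, $\xi=\xi_0,$ the second condition says that $\lL/\xi_0\to0.$ The case $\gamma=\infty$ includes the limit $\lL\to0^+$ with everything else fixed. The case $\gamma=0$ describes a large body, on rescaling it to unit size.

\subsection{The problem on the half-line}

We let $\zeta=z/\delta,$ and extend functions of $\zeta>0$ by zero. Let $V$ be the Hilbert space of real functions $\varphi\in H^1(0,\infty)$ for which
\[
 q_\infty(\varphi)=\frac12\int_\bbR\frac{|\hat\varphi(k)|^2}{|k|}\,dk<\infty .
\]
As $1\le k^2+|k|^{-1},$ and $\varphi(0)^2\le2\|\varphi\|\|\varphi'\|,$ the form $\|\varphi'\|^2+q_\infty(\varphi)$ controls $\|\varphi\|^2,$ and we use it as the square of the norm. Let $T$ be the set of $\varphi\in C_c^\infty([0,\infty))$ with $\int\varphi=0.$

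\begin{lemma}\label{lem:dense}
The space $T$ is dense in $V.$
\end{lemma}

\begin{proof}
Choose $\psi\in C^\infty_c(0,1)$ with integral 1, and let $\psi_r=r^{-1}\psi(\cdot/r).$ The Fourier transform shows that $\psi_r*\varphi\to0$ in $V,$ as $r\to\infty.$ It also shows that the primitive, $\Phi,$ of $\varphi-\psi_r*\varphi$ that vanishes at $0$ belongs to $H^2(0,\infty).$ Approximate $\Phi$ in $H^2$ by functions in $C_c^\infty([0,\infty))$ that vanish at $0,$ and use the bound $q_\infty(\Phi')\le C\|\Phi\|^2_{H^1}.$
\end{proof}

For $\varphi\in T$ and $0\le c\le\infty$ we define
\begin{equation}\label{qc}
 q_c(\varphi)=-\iint\log|\zeta-\zeta'|\,\varphi(\zeta)\varphi(\zeta')\,d\zeta\,d\zeta'
 -\int_c^\infty\Big(\int e^{-s\sqrt\zeta}\varphi(\zeta)\,d\zeta\Big)^2\frac{ds}s .
\end{equation}
This agrees with the previous definition if $c=\infty.$ For $0<c<\infty$ the second term has kernel $-E_1(c(\sqrt\zeta+\sqrt{\zeta'})),$ where $E_1(t)=\int_t^\infty e^{-s}\,ds/s.$ As $\varphi$ has mean zero, constants can be added to the kernels. It follows that $q_0$ has kernel $-\log|\sqrt\zeta-\sqrt{\zeta'}|.$

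Let $f(s)=-\int_0^\infty\varphi'(\zeta)\zeta^s\,d\zeta,$ so that $f(0)=\varphi(0).$ In the variable $x=\log\zeta,$ the forms $q_\infty$ and $q_0$ are given by convolution with $-\log|2\sinh(x/2)|$ and $-\log|2\sinh(x/4)|.$ The Fourier transforms of these kernels are $\pi t^{-1}\coth\pi t$ and $\pi t^{-1}\coth2\pi t.$ Hence
\begin{equation}\label{mellin}
\begin{gathered}
 \|\varphi'\|^2=\frac1{2\pi}\int|f(-\tfrac12+it)|^2dt,\\
 q_\infty(\varphi)=\int\frac{\coth\pi t}{2t(1+t^2)}|f(1+it)|^2dt,\qquad
 q_0(\varphi)=\int\frac{\coth2\pi t}{2t(1+t^2)}|f(1+it)|^2dt .
\end{gathered}
\end{equation}
Therefore $\frac12q_\infty\le q_0\le q_c\le q_\infty,$ and every $q_c$ extends continuously to $V.$

Let $c(y,\omega)=\sqrt{2/(\gamma|\kappa(y,\omega)|)}$ if $\kappa(y,\omega)<0,$ and $c(y,\omega)=\infty$ otherwise. For a profile $\alpha\in V\otimes T_y\Gamma$ we set
\[
 e_y(\alpha)=\int_0^\infty|\alpha'|^2d\zeta+\frac1{\pi^2}\int_{S_y}q_{c(y,\omega)}(\omega\cdot\alpha)\,d\omega .
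\]
The \emph{penetration tensor} is the symmetric map, $\Lambda_\gamma(y),$ of $T_y\Gamma$ defined by
\begin{equation}\label{Lambda}
 J\cdot\Lambda_\gamma(y)J=\max_\alpha\,\big[2J\cdot\alpha(0)-e_y(\alpha)\big].
\end{equation}
We denote the unique maximizer, for $J=J(y),$ by $\alpha_J(y,\zeta).$ It satisfies $\alpha_J(y,0)=\Lambda_\gamma(y)J(y).$

\begin{theorem}\label{thm:tensor}
The tensor $\Lambda_\gamma(y)$ is diagonal in a frame of principal directions, and is non-decreasing in $\gamma.$ If $\gamma=0,$ or $\kappa(y,\cdot)\ge0,$ then both eigenvalues equal $\frac{\sqrt3}2.$ In every other case both are strictly larger. The eigenvalues of $\Lambda_\infty(y)$ are given by~\eqref{closed}.
\end{theorem}

\begin{proof}
The function $\kappa(y,\cdot)$ is invariant under reflection in the principal axes, so the two principal components of $\alpha$ decouple. The eigenvalue in the direction $e$ is the maximum of $\varphi(0)^2/e_y(\varphi e)$ over $V.$ Monotonicity follows from~\eqref{qc}.

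Suppose first that $c\equiv\infty.$ The form is then $e^0(\varphi)=\|\varphi'\|^2+\pi^{-1}q_\infty(\varphi).$ This is the classical case, and we recall the Wiener--Hopf argument. For $\Re s>0$ let $\tilde\varphi(s)$ be the Laplace transform, and set
\[
 H(s)=s\exp\Big(\frac s\pi\int_0^\infty\frac{\log(1+k^{-3})}{s^2+k^2}\,dk\Big),\qquad
 l=\frac1\pi\int_0^\infty\log(1+k^{-3})\,dk=\frac2{\sqrt3}.
\]
Then $|H(ik)|^2=k^2+|k|^{-1},$ while $H(s)=s+l+O(|s|^{-1})$ at infinity, and $|H(s)|$ is comparable to $|s|^{-1/2}$ near $0.$ On the imaginary axis
\[
 |H\tilde\varphi-\varphi(0)|^2=|s\tilde\varphi-\varphi(0)|^2+|k|^{-1}|\tilde\varphi|^2-2\varphi(0)\Re[(H-s)\tilde\varphi].
\]
For $\varphi\in T,$ the function $(H-s)\tilde\varphi$ is analytic in $\Re s>0,$ and equals $l\varphi(0)/s+O(|s|^{-2})$ at infinity. By Cauchy's theorem the integral of its real part over $k\in\bbR$ is $\pi l\varphi(0).$ Hence
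\[
 e^0(\varphi)=l\,\varphi(0)^2+\frac1{2\pi}\int|H(ik)\tilde\varphi(ik)-\varphi(0)|^2dk .
\]
This identity extends to $V.$ The function with $\tilde\varphi=1/H$ belongs to $V,$ and has $\varphi(0)=1.$ So the eigenvalue is $1/l=\frac{\sqrt3}2.$

If $c<\infty$ on an arc of $S_y,$ then evaluate $e_y$ on this same function. By the uniqueness theorem for the Laplace transform, the last integral in~\eqref{qc} is positive on that arc. The eigenvalue therefore exceeds $\frac{\sqrt3}2.$

Finally let $\gamma=\infty.$ The form is $e^\nu=\|\varphi'\|^2+\pi^{-1}[(1-\nu)q_\infty+\nu q_0].$ By~\eqref{mellin} it is obtained from $e^0$ by multiplying the weight on the line $\Re s=1$ by
\[
 r(t)=\frac{\cosh2\pi t+\cos\theta}{\cosh2\pi t+1},\qquad\text{where }\theta=\arccos(1-\nu)\in[0,\tfrac\pi2].
\]
For $b\ge\frac12$ we have
\begin{equation}\label{GR}
 -2\int_0^\infty\frac{\cosh(\theta x/2\pi)-1}{x\sinh bx}\cos xt\,dx=\log\frac{\cosh(\pi t/b)+\cos(\theta/2b)}{\cosh(\pi t/b)+1}.
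\end{equation}
Indeed, both sides vanish at $\theta=0,$ and their $\theta$-derivatives agree by the standard formula for the cosine transform of $\sinh ax/\sinh bx.$ In the strip $-\frac12\le\Re s\le1$ define
\[
 L(s)=-\int_0^\infty\frac{\cosh(\theta x/2\pi)-1}{x\sinh(x/2)\sinh(3x/2)}\,\sinh\big(x(s+\tfrac12)\big)\,dx .
\]
It is purely imaginary on $\Re s=-\frac12.$ Using~\eqref{GR} with $b=\frac12,$ and with $b=\frac32,$ we find that
\[
 2\Re L(1+it)=\log r(t),\qquad 2L(0)=\log\cos^2(\theta/6).
\]

The dilation $\varphi(\zeta)\mapsto\varphi(e^{-x}\zeta)$ preserves $V$ and $\varphi(0),$ and multiplies $f$ by $e^{xs}.$ Hence the integral defining $L,$ truncated to $x>\epsilon,$ is the multiplier of a norm convergent superposition of dilations. As $\epsilon\to0$ these multipliers converge pointwise. They are uniformly bounded in the strip, because the integrals $\int_\epsilon^1\sin xt\,dx/x$ are. By~\eqref{mellin} the operators converge strongly to a bounded operator $Z$ on $V,$ with multiplier $L,$ and $(Z\varphi)(0)=L(0)\varphi(0).$ Thus $e^Z$ is an isomorphism of $V,$ and
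\[
 e^\nu(\varphi)=e^0(e^Z\varphi),\qquad (e^Z\varphi)(0)=\cos(\theta/6)\,\varphi(0).
\]
The eigenvalue is therefore $\frac{\sqrt3}2\sec^2(\theta/6).$
\end{proof}

\begin{remark}
At a saddle point, with principal curvatures $\kappa_1>0>\kappa_2,$ let $\tan^2\psi=|\kappa_2|/\kappa_1,$ where $0<\psi<\frac\pi2.$ Then $\nu=(2\psi\mp\sin2\psi)/\pi$ in the first and second principal directions. The eigenvalues of $\Lambda_\infty$ are $0.866\ldots$ at a convex point, about $0.875$ and $0.914$ where $\kappa_1=-\kappa_2,$ and $4\sqrt3-6=0.928\ldots$ at a concave point.
\end{remark}

\subsection{The limiting solution}

For $\phi\in C_c^\infty(\bbR^3\setminus\overline\Omega;\bbR^3),$ let $B^\phi$ be the orthogonal projection of $\phi$ onto the $L^2$-closure, $\cY,$ of $\curl C_c^\infty(\bbR^3\setminus\overline\Omega).$ This is the field of the perfect diamagnet for the current $\curl\phi,$ with no trapped flux. We let $J^\phi=n\times B^\phi$ denote its current sheet. Our main result is the following.

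\begin{theorem}\label{thm:main}
Assume~\eqref{H} and~\eqref{regime}, and let $B$ solve~\eqref{system}.
\begin{enumerate}
\item[(a)] The energy satisfies
\[
 M(J)=\delta\int_\Gamma J\cdot\Lambda_\gamma J\,dy+o(\delta).
\]
\item[(b)] In $L^2(\bbR^3)$ we have
\[
 B=B_\infty+1_{\{0<z<z_0\}}\;n\times(\pa_\zeta\alpha_J)(y,z/\delta)+o(\sqrt\delta).
\]
\item[(c)] Uniformly on compact subsets of $\bbR^3\setminus\overline\Omega$ we have $B=B_\infty+\delta B_1+o(\delta),$ where $B_1$ is the harmonic field determined by
\[
 \int B_1\cdot\phi\,dx=\int_\Gamma J^\phi\cdot\Lambda_\gamma J\,dy\quad\text{for all }\phi.
\]
\end{enumerate}
\end{theorem}

Part (c) is the weak form of the impedance condition $A_{\tan}=-\delta\Lambda_\gamma J.$ If $J\neq0,$ and $\xi_0$ is fixed, then part (b) shows that $\|B-B_\infty\|$ has exact order $\lL^{1/3}.$ For the London equations the order is $\lL^{1/2},$ see~\cite{ERW}.

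The proof occupies the next four subsections. Let $\bV$ be the space of tangential profiles $\alpha(y,\zeta)$ that are square integrable in $y,$ with values in $V\otimes T_y\Gamma.$ On this space we set
\[
 \bq(\alpha)=\int_\cS q_{c(y,\omega)}(\omega\cdot\alpha(y,\cdot))\,d\omega\,dy,\qquad
 \be(\alpha)=\|\pa_\zeta\alpha\|^2+\pi^{-2}\bq(\alpha).
\]
Let $\bT$ consist of the smooth tangential profiles $\beta,$ compactly supported in $U\times[0,\infty),$ with $\int\beta\,d\zeta=0$ for each $y.$ By Lemmas~\ref{lem:geo}(b) and~\ref{lem:dense}, $\bT$ is dense in $\bV.$

\subsection{Construction of the approximate solution}

Fix $\psi\in C_c^\infty(-z_0,z_0),$ with $\psi(0)=1.$ For $\beta\in\bT,$ and small $\delta,$ we define a test field, supported in the collar, by
\[
 b_\delta=\frac{\delta\,\beta(y,z/\delta)}{m(y,z)}\ \text{ for }z\ge0,\qquad
 b_\delta=\delta\,\psi(z)\beta(y,0)\ \text{ for }z<0.
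\]
Differentiating gives
\begin{equation}\label{curlb}
 \curl b_\delta=-1_{\{0<z<z_0\}}\,n\times(\pa_\zeta\beta)(y,z/\delta)+O(\delta)\quad\text{in }L^2(\bbR^3).
\end{equation}

\begin{proposition}\label{prop:upper}
Under~\eqref{regime} we have $\delta^{-4}Q(b_\delta)\to\bq(\beta).$ Moreover, $Q(b_\delta)\le C\delta^4$ for small $\delta$ and all $0<\xi\le\xi_1.$
\end{proposition}

\begin{proof}
For $\xi\le\delta$ the bound follows from $Q(b_\delta)\le4\pi\xi\|b_\delta\|^2.$ We therefore assume that $\delta\le\xi.$ Let $x=y-\delta\zeta n(y)$ and $x'=y'-\delta\zeta'n(y'),$ and set
\[
 r=|y'-y|,\qquad e=(y'-y)/r,\qquad d=|\zeta-\zeta'|.
\]
Since $(y'-y)\cdot n(y)=O(r^2)$ and $n(y')-n(y)=O(r),$ we have
\[
 |R|^2=(r^2+\delta^2d^2)(1+O(\delta)),\qquad R\cdot\beta(y,\zeta)=r\,e\cdot\beta(y,\zeta)+O(\delta r).
\]
The second relation also holds for $\beta(y',\zeta'),$ and $e^{-|R|/\xi}=e^{-r/\xi}(1+O(\delta/\xi)).$ Let $\chi$ be the indicator of the condition $[x,x']\subset\Omega,$ and let
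\[
 W=(e\cdot\beta(y,\zeta))\,(e\cdot\beta(y',\zeta'))\,e^{-r/\xi}.
\]
The Jacobians cancel, and so
\[
 \delta^{-4}Q(b_\delta)=\int\frac{\chi\,W\,r^2}{(r^2+\delta^2d^2)^2}\,dy'\,dy\,d\zeta\,d\zeta'
 +O\Big(\frac\delta\xi\Big(1+\log\frac\xi\delta\Big)\Big).
\]

Let $\chi_0(y,y')=1$ if $r\le\sqrt\delta,$ or if the open segment $(y,y')$ lies in $\Omega,$ and let $\chi_0=0$ otherwise. As $\int W\,d\zeta=0,$ we may subtract $\chi_01_{r>\delta}W/r^2$ from the integrand. The $y'$-integral then becomes $I_1+I_2,$ where
\[
 I_1=\int_\Gamma\chi W\Big[\frac{r^2}{(r^2+\delta^2d^2)^2}-\frac{1_{r>\delta}}{r^2}\Big]dy',\qquad
 I_2=\int_{r>\delta}(\chi-\chi_0)\frac W{r^2}\,dy'.
\]

We parametrize the points $y'$ near to $y$ by their projections, $y+t\omega,$ to the tangent plane, with $t\le t_0.$ Recall that $\nabla^2z$ annihilates $\nabla z.$ Along the segment $x+\tau R,$ $0\le\tau\le1,$ we therefore have
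\begin{equation}\label{sag}
 z(0)=\delta\zeta,\qquad z(1)=\delta\zeta',\qquad z''(\tau)=-t^2\big(\kappa(y,\omega)+O(t+\delta)\big).
\end{equation}
In particular $\chi=\chi_0=1$ for $t\le c_1\sqrt{\delta\min(\zeta,\zeta',1)},$ with a fixed $c_1>0.$

Let $W_0=(\omega\cdot\beta(y,\zeta))(\omega\cdot\beta(y,\zeta')).$ Substituting $t=\delta\rho$ we see that $|I_1|\le C(1+|\log d|),$ and that
\[
 I_1\to\int_{S_y}W_0\int_0^\infty\Big[\frac{\rho^3}{(\rho^2+d^2)^2}-\frac{1_{\rho>1}}\rho\Big]d\rho\,d\omega
 =-\int_{S_y}W_0\,\big(\log d+\tfrac12\big)\,d\omega .
\]

To treat $I_2,$ fix $\omega$ with $\kappa=\kappa(y,\omega)\ne0.$ Choose $c_2>0$ so that the error in~\eqref{sag} is less than $|\kappa|/2$ when $t,\delta\le c_2|\kappa|,$ and consider this range. If $\kappa>0,$ then $\chi=\chi_0=1.$ If $\kappa<0,$ then $\chi_0=1_{r\le\sqrt\delta}.$ Since
\[
 \min_{0<\tau<1}\Big(\frac\zeta\tau+\frac{\zeta'}{1-\tau}\Big)=(\sqrt\zeta+\sqrt{\zeta'})^2,
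\]
it follows from~\eqref{sag} that $\chi=0$ for $t\ge C\sqrt{\delta/|\kappa|}.$ It also follows that, for $t=\sqrt\delta\rho,$ the function $\chi$ tends almost everywhere to the indicator of
\[
 \rho<\rho_*=\sqrt{2/|\kappa|}\,(\sqrt\zeta+\sqrt{\zeta'}).
\]

Hence, for every $\omega,$ the set of $t\le t_0$ where $\chi\neq\chi_0$ has $dt/t$-measure at most
\[
 C\big(1+|\log\zeta|+|\log\zeta'|+\big|\log|\kappa|\big|\big).
\]
This bound is also valid if $\delta>c_2|\kappa|,$ as the whole of the relevant range of $t$ then has such a measure. It is integrable, because $\kappa(y,\cdot)$ is a quadratic form whose norm is bounded below on the support of $\beta.$ We can therefore use dominated convergence.

By Lemma~\ref{lem:geo}(d), $\chi-\chi_0\to0$ for almost every fixed pair $(y,y').$ So the points with $t>c_2|\kappa|,$ and those outside the coordinate patch, contribute nothing to the limit. The remaining points contribute
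\[
 \int_{\{\kappa<0\}}W_0\,\lim\int_1^{\rho_*}e^{-\rho\sqrt\delta/\xi}\,\frac{d\rho}\rho\,d\omega .
\]
The inner limit is $0$ if $\gamma=0.$ Up to a term independent of $\zeta$ and $\zeta',$ it is $-E_1(c(\sqrt\zeta+\sqrt{\zeta'}))$ if $0<\gamma<\infty,$ and $\log(\sqrt\zeta+\sqrt{\zeta'})$ if $\gamma=\infty.$ Such terms integrate to zero against $W_0.$ Comparing with~\eqref{qc} we obtain the stated limit. The bounds on $I_1$ and $I_2$ do not depend on $\xi,$ which proves the last assertion.
\end{proof}

\subsection{Initial estimates}

The form $Q$ controls only a negative norm, and only modulo gradients. We next show that it nonetheless forces $Pa$ to be small in $L^2.$

\begin{lemma}\label{lem:apriori}
If $\delta\le\xi$ is small, and $a$ is a test field, then $A=P(a|_\Omega)$ satisfies
\[
 \|A\|+\delta\|A\|_{H^1(\Omega)}\le C\delta\,\cE(a)^{1/2}.
\]
Consequently $M(J)\le C\delta\|J\|^2_{L^2(\Gamma)}.$
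\end{lemma}

\begin{proof}
The field $1_\Omega A$ is divergence free in $\bbR^3.$ Push it forward, as a 2-form, by the time $\delta$ flow of a compactly supported vector field that equals $\nabla z$ near $\Gamma.$ Then mollify on the scale $\delta/2.$ The result, $j,$ is divergence free, is compactly supported in $\Omega,$ and satisfies
\[
 \|j\|+\delta^{1/2}\|j\|_{\dot H^{1/2}}\le C\|A\|,\qquad \|1_\Omega A-j\|_{H^{-1}(\bbR^3)}\le C\delta\|A\|.
\]
The last estimate follows by duality, as the flow and the mollifier move an $H^1$-field by $O(\delta)$ in $L^2.$ Since $\langle j,A\rangle=\langle j,a\rangle,$ Lemma~\ref{lem:ell}(a) gives
\[
 \|A\|^2=\langle A-j,A\rangle+\langle j,a\rangle\le C\|A\|\big(\delta\|A\|_{H^1}+\delta^{-1/2}Q(a)^{1/2}\big).
\]
Now use~\eqref{hodge}, and the relation $\delta^{-1}Q=\pi^2\delta^2\mu Q.$ The trace inequality then shows that $\|A\|^2_{L^2(\Gamma)}\le C\delta\,\cE(a).$ As $J$ is divergence free, $\int_\Gamma J\cdot a=\int_\Gamma J\cdot A,$ and the bound on $M(J)$ follows.
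\end{proof}

Consider a sequence of test fields with $\cE(a)\le C\delta.$ Then
\begin{equation}\label{sizes}
 Q(a)\le C\delta^4,\qquad \|A\|\le C\delta^{3/2},\qquad \|A\|_{H^1}\le C\delta^{1/2}.
\end{equation}
Let $\alpha_\delta(y,\zeta)=\delta^{-1}A(y-\delta\zeta n)$ for $0<\zeta<z_0/\delta,$ and extend it by zero. On that range $\alpha_\delta$ and $\pa_\zeta\alpha_\delta$ are bounded in $L^2(dy\,d\zeta).$ We pass to a weakly convergent subsequence, and let $\alpha$ be the tangential part of the limit.

\begin{proposition}\label{prop:compact}
The profile $\alpha$ belongs to $\bV,$ and
\[
 \delta^{-1}\int_\Gamma J\cdot a\to\int_\Gamma J\cdot\alpha(\cdot,0),\qquad
 \liminf\delta^{-1}\|\curl a\|^2\ge\|\pa_\zeta\alpha\|^2.
\]
\end{proposition}

\begin{proof}
The first limit follows from weak convergence in $L^2(\Gamma;H^1(0,1)).$ In the rescaled curl, the tangential derivatives of $\alpha_\delta$ and the undifferentiated terms carry a factor of $\delta.$ Hence $(\curl a)(y-\delta\zeta n)$ tends to $-n\times\pa_\zeta\alpha,$ in the sense of distributions. This gives the inequality.

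It remains to show that $\int_\Gamma q_\infty(\alpha)\,dy$ is finite. Let $\phi\in C_c^\infty(\Gamma\times\bbR)$ be tangential, and let $j=\delta^2\phi(y,z/\delta),$ on both sides of $\Gamma.$ Then $j\cdot n=0,$ and $\|j\|+\|\dv j\|=O(\delta^{5/2}).$ On flattening $\Gamma$ locally, and taking the Fourier transform, we see that
\[
 \limsup\delta^{-2}\|j\|_{\dot H^{1/2}(\bbR^3)}\le C\|\phi\|_{L^2(\Gamma;\dot H^{1/2}(\bbR))},
\]
with $C$ independent of $\phi.$ By~\eqref{sizes} and Lemma~\ref{lem:ell}(b), $\delta^{-4}\langle j,a\rangle_\Omega\to\langle\phi,\alpha\rangle.$ Lemma~\ref{lem:ell}(a) now gives $|\langle\phi,\alpha\rangle|\le C\|\phi\|_{L^2(\Gamma;\dot H^{1/2}(\bbR))}.$ Thus $\alpha,$ extended by zero to $\zeta<0,$ belongs to $L^2(\Gamma;\dot H^{-1/2}(\bbR)).$
\end{proof}

\subsection{A sharp lower bound for $Q$}

\begin{proposition}\label{prop:lower}
For the subsequence above, $\liminf\delta^{-4}Q(a)\ge\bq(\alpha).$
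\end{proposition}

\begin{proof}
We use~\eqref{dual}, with functions $g$ concentrated on grazing chords. We shall define a vector space of functions $G,$ and a non-negative quadratic form $\cD(G).$ Each $G$ will determine a tangential profile $J_G\in L^2(dy\,d\zeta),$ depending linearly on $G,$ and a family $g=g_\delta,$ with the following properties.
\begin{enumerate}
\item[(i)] $D(g)\le\delta^4(\cD(G)+o(1)).$
\item[(ii)] $\delta^{-2}j_g(y-\delta\zeta n)\,1_{\zeta<z_0/\delta}\to J_G$ in $L^2(dy\,d\zeta).$ Outside the collar $j_g$ has norm $o(\delta^{5/2}),$ and $\tn{j_g}=o(\delta^2).$
\item[(iii)] The function $\tilde\bq(\beta)=\sup_G[2\langle J_G,\beta\rangle-\cD(G)]$ equals $\bq(\beta)$ for $\beta\in\bT.$
\end{enumerate}

These properties suffice. By (ii), \eqref{sizes} and Lemma~\ref{lem:ell}(b) we have $\delta^{-4}\langle j_g,a\rangle\to\langle J_G,\alpha\rangle.$ So (i) and~\eqref{dual} give $\liminf\delta^{-4}Q(a)\ge\tilde\bq(\alpha).$ The function $\tilde\bq^{1/2}$ is a seminorm, possibly infinite, which is lower semicontinuous on $L^2.$ By (iii) and the density of $\bT,$ it is at most $\bq^{1/2}$ on $\bV.$ It is therefore continuous on $\bV,$ and equal to $\bq^{1/2}$ there. As $\alpha\in\bV,$ the proposition follows.

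\medskip\noindent\emph{The case $\gamma<\infty.$} Here $\xi\to0.$ For $G\in C_c^\infty(\cS\times[0,\infty)\times\bbR)$ we let
\[
 g=\delta\xi\,G(y,\omega,z/\delta,\xi u/\delta),
\]
and call the last variable $w.$ Let $Y=w\pa_\zeta-\gamma\kappa\,\pa_w.$ By~\eqref{flow}, $\xi\,v\cdot\nabla g=\delta\xi(YG+o(1)).$ Since $dz\,du=\delta^2\xi^{-1}d\zeta\,dw,$ property (i) holds with
\[
 \cD(G)=\int_\cS\Big[\iint\big(|YG|^2+G^2\big)\,d\zeta\,dw+\int|w|\,G^2\big|_{\zeta=0}\,dw\Big]d\omega\,dy .
\]
We have $j_g=\delta^2\iint v\,G\,dw\,d\omega,$ with $v=\omega+O(\delta/\xi).$ Thus $J_G=\iint\omega\,G\,dw\,d\omega,$ and
\[
 \|j_g\|=O(\delta^{5/2}),\qquad\|\dv j_g\|=O(\delta^{5/2}/\xi),\qquad\|j_g\cdot n\|_{C^1(\Gamma)}=O(\delta^3/\xi).
\]
This proves (ii).

To prove (iii), remove the null set on which $\kappa=0,$ along with the orbits of $Y$ that are stationary or tangent to $\{\zeta=0\}.$ The flow of $Y$ preserves area. It fibers the remaining set smoothly by intervals, whose finite endpoints lie on $\{\zeta=0\}.$ In flow coordinates it is clear that smooth, compactly supported functions are dense for the norm $\cD^{1/2}.$ The supremum can therefore be computed one orbit at a time, as in~\eqref{dual}. With $\varphi=\omega\cdot\beta(y,\cdot),$ an orbit contributes
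\[
 \tfrac12\iint e^{-|r-r'|}\varphi(\zeta(r))\,\varphi(\zeta(r'))\,dr\,dr'\ge0.
\]

Fix $(y,\omega),$ and first sum over the orbits with $w^2+2\gamma\kappa\zeta\le X^2.$ This gives the integral of $e^{-r}\varphi(\zeta)\varphi(\zeta')$ with respect to $d\zeta\,dw\,dr,$ over $r>0,$ where $\zeta'=\zeta+wr-\gamma\kappa r^2/2.$ We replace $w$ by $\zeta',$ so that $dw=d\zeta'/r.$ As in the proof of Proposition~\ref{prop:upper}, the arc from $\zeta$ to $\zeta'$ stays in the half-plane exactly when $r<r_*=c\,(\sqrt\zeta+\sqrt{\zeta'}).$ The restriction on the orbit reads
\[
 (\zeta-\zeta')^2r^{-2}+\gamma\kappa(\zeta+\zeta')+\tfrac14\gamma^2\kappa^2r^2\le X^2.
\]
As $X\to\infty,$ this confines $r$ to an interval whose lower endpoint is $(1+o(1))|\zeta-\zeta'|/X,$ and whose upper endpoint tends to infinity. Hence, uniformly for $\zeta,\zeta'$ in a bounded set,
\[
 \int e^{-r}\frac{dr}r=\log X+\text{const.}-\log|\zeta-\zeta'|-E_1(r_*)+o(1).
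\]
As $\varphi$ has mean zero, the sum over all orbits is $q_c(\varphi).$ This proves (iii).

\medskip\noindent\emph{The case $\gamma=\infty.$} Now $g$ must extend along the chords far beyond the layer. We use the coordinates
\begin{equation}\label{linecoords}
 (y,\omega,\eta,s)\longmapsto(x,v)=(y-\eta\,n(y)+s\omega,\ \omega).
\end{equation}
As $y$ moves along a geodesic in the direction $\omega,$ the vector $\omega$ turns toward $-n$ at the rate $\kappa.$ It follows that
\[
 dx\,dv=(|\kappa|+O(\eta))\,dy\,d\omega\,d\eta\,ds.
\]
Distinct points of $\cS_0$ give distinct oriented lines. So~\eqref{linecoords} is a diffeomorphism onto its image for $(y,\omega)$ near a compact subset of $\cS_0,$ and small $\eta.$

Let $G\in C_c^\infty(\cS_0\times\bbR),$ with $\int G(y,\omega,\rho)\,d\rho=0$ wherever $\kappa<0.$ Let $[s_-,s_+]$ be the component of $\{s:\ y+s\omega\in\overline\Omega\}$ that contains $0.$ It is a point if $\kappa>0.$ If $\kappa<0,$ then the line crosses $\Gamma$ transversally at its ends. Choose a smooth cutoff $\vartheta(y,\omega,s)$ that equals 1 near this interval, and vanishes near all other components. We set
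\[
 g=\delta^{3/2}\,G(y,\omega,\eta/\delta)\,e^{-|s|/\xi}\,\vartheta(y,\omega,s).
\]
For small $\delta$ the cutoff equals $0$ or $1$ on each chord that concerns us. The number of chords on which it equals 1 is $N_\kappa(\eta),$ where $N_\kappa=1$ for $\eta>0.$ For $\eta<0$ we have $N_\kappa=0$ if $\kappa>0,$ and $N_\kappa=2$ if $\kappa<0.$ On any interval, the function $e^{-|s|/\xi}$ contributes at most 2 to the form $\int_I(\xi\dot g^2+g^2/\xi)+\sum_{\pa I}g^2.$ So (i) holds with
\[
 \cD(G)=2\int_\cS\int_\bbR|\kappa|\,N_\kappa(\rho)\,G^2\,d\rho\,d\omega\,dy .
\]

To prove (ii) we may assume that $\kappa$ has one sign, $\pm,$ on the support of $G.$ Using a fixed partition of unity in $s,$ we split $j_g$ into a near part, with $|s|\le s_0,$ and a far part, with $|s|\ge s_0/2.$ Here $s_0$ is small.

For small $\delta,$ the far part is present only if $\kappa<0.$ Rotating a line about $x,$ toward $n(y),$ changes $\eta$ at a rate comparable to $|s|.$ So $\eta$ can be used locally as one of the coordinates of $v\in S^2,$ smoothly in $x.$ For $|s|\ge s_0/2,$ the derivatives of $e^{-|s|/\xi}$ are bounded uniformly in $\xi.$ Substituting $\eta=\delta\rho,$ and using the fact that $G$ has mean zero, we see that the far part is $O(\delta^{7/2})$ in $C^1.$ Its contribution to $\int|g|\,dv$ is $O(\delta^{5/2}).$

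For the near part, let $(y',\omega',z,u)$ be the coordinates of $(x,v)$ introduced in Section~\ref{sec:prelim}. On $\{s=0\}=\{u=0\}$ we have $(y',\omega',z)=(y,\omega,\eta).$ By~\eqref{flow},
\[
 \eta-z=u^2\Big(\frac1{2\kappa}+O(|u|+|z|)\Big).
\]
We can therefore replace $u$ by a smooth coordinate $t=|\kappa|^{-1/2}u\,(1+O(|u|+|z|)),$ for which $\eta=z\pm t^2/2.$ The ratio $s/t$ is smooth and non-zero. The near part of $j_g$ is
\begin{equation}\label{near}
 \delta^{3/2}\iint F\Big(y',\omega',z,t,\frac{z\pm t^2/2}\delta\Big)\,e^{-|s|/\xi}\,dt\,d\omega' .
\end{equation}
Here $F(y',\omega',z,t,\rho)$ is smooth, compactly supported, and independent of $\delta$ and $\xi.$ It equals $\sqrt{|\kappa|}\,\omega'G(y',\omega',\rho)$ at $z=t=0,$ and $F\cdot\nabla z=O(t).$ If $\kappa<0,$ then $\int F\,d\rho=0.$

Let $t=\sqrt\delta\,\tau.$ Since $\sqrt\delta/\xi\to0,$ the expression~\eqref{near}, divided by $\delta^2,$ converges for each fixed $\zeta$ to
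\[
 J_G(y,\zeta)=\int_{S_y}\omega\sqrt{|\kappa|}\int_\bbR G\big(y,\omega,\zeta+\sgn(\kappa)\tau^2/2\big)\,d\tau\,d\omega .
\]
The convergence is bounded on bounded sets of $\zeta.$ If $\kappa>0,$ then~\eqref{near} vanishes for large $\zeta.$ If $\kappa<0,$ and $\zeta$ is large, then we change variables by $|t|=\sqrt{2(z-\delta\rho)},$ so that $|dt|=\delta\,|d\rho|/|t|.$ On the support of $F,$ the variable $|t|$ differs from $\sqrt{2z}$ by $O(\delta/\sqrt z).$ The $t$-derivative of $Fe^{-|s|/\xi}/|t|,$ at fixed $\rho,$ is $O(t^{-2}),$ uniformly in $\xi.$ As $F$ has mean zero in $\rho,$ we conclude that~\eqref{near} is $O(\delta^2\zeta^{-3/2}).$ The convergence in (ii) follows, along with the estimate $\|j_g\|=O(\delta^{5/2}).$

Without using any cancellation, the near part of $\int|g|\,dv$ is $O(\delta^2(1+\zeta)^{-1/2}).$ In $\Omega$ we have $|v\cdot\nabla g|=|g|/\xi,$ and therefore
\[
 \|\dv j_g\|\le C\xi^{-1}\delta^{5/2}|\log\delta|^{1/2}.
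\]
On $\Gamma$ we have $z=0$ and $|t|\le C\sqrt\delta$ in~\eqref{near}, and the last argument of $F$ does not depend on $y'.$ Since $F\cdot\nabla z=O(t),$ it follows that $\|j_g\cdot n\|_{C^1(\Gamma)}=O(\delta^{5/2}).$ As $\xi\ge\sqrt\delta$ eventually, these estimates give $\tn{j_g}=o(\delta^2).$ This proves (ii).

To prove (iii), again let $\varphi=\omega\cdot\beta(y,\cdot),$ and introduce the Abel transform
\[
 \cA\varphi(\rho)=\int_\bbR\varphi\big(\rho-\sgn(\kappa)\tau^2/2\big)\,d\tau .
\]
It is $O((1+|\rho|)^{-3/2}),$ because $\varphi$ has mean zero, and it vanishes where $N_\kappa=0.$ We have $\langle J_G,\beta\rangle=\int_\cS\int\sqrt{|\kappa|}\,G\,\cA\varphi\,d\rho\,d\omega\,dy.$ Functions of mean zero are dense in $L^2(\bbR),$ and $\cS_0$ has full measure. Thus $\tilde\bq(\beta)$ is the integral over $\cS$ of $\int_{\{N_\kappa>0\}}(\cA\varphi)^2/(2N_\kappa)\,d\rho.$

We cut off this integral at $|\rho|=X,$ and find its kernel up to terms that tend to $0$ as $X\to\infty.$ For $\kappa>0$ the kernel is
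\[
 \int_{\max(\zeta,\zeta')}^X\frac{d\rho}{\sqrt{(\rho-\zeta)(\rho-\zeta')}}=\log4X-\log|\zeta-\zeta'|+o(1).
\]
For $\kappa<0$ it is
\[
 \Big(\int_0^{\min(\zeta,\zeta')}+\frac12\int_{-X}^0\Big)\frac{d\rho}{\sqrt{(\zeta-\rho)(\zeta'-\rho)}}
 =\frac12\log4X-\log|\sqrt\zeta-\sqrt{\zeta'}|+o(1).
\]
These are the kernels of $q_\infty$ and $q_0,$ which completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For $\beta\in\bT,$ Proposition~\ref{prop:upper} and~\eqref{curlb} show that
\begin{equation}\label{trial}
 2\int_\Gamma J\cdot b_\delta-\cE(b_\delta)=\delta\Big[2\int_\Gamma J\cdot\beta(\cdot,0)-\be(\beta)+o(1)\Big].
\end{equation}
The maximum over $\bV$ of $2\int_\Gamma J\cdot\alpha(\cdot,0)-\be(\alpha)$ is $\int_\Gamma J\cdot\Lambda_\gamma J,$ and it is attained at $\alpha_J.$ As $\bT$ is dense, this gives the lower bound in (a).

For the upper bound, take a subsequence along which $M(J)/\delta$ tends to its upper limit. Choose test fields with $\cE(a-a_J)\le\delta^2.$ By Lemma~\ref{lem:apriori} they satisfy $\cE(a)\le C\delta.$ Propositions~\ref{prop:compact} and~\ref{prop:lower} provide an $\alpha\in\bV$ such that
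\[
 \limsup\frac{M(J)}\delta\le2\int_\Gamma J\cdot\alpha(\cdot,0)-\be(\alpha)\le\int_\Gamma J\cdot\Lambda_\gamma J.
\]
This proves (a).

Subtracting~\eqref{trial} from (a) gives
\[
 \cE(a_J-b_\delta)=\delta\big(\be(\alpha_J-\beta)+o(1)\big).
\]
We obtain (b) from~\eqref{curlb}, on letting $\beta\to\alpha_J$ in $\bV.$

The equation for $a_J$ shows that $\curl a_J$ is orthogonal to $\cY.$ Also, $\curl(B^\phi-\phi)=J^\phi dS_\Gamma.$ Therefore
\[
 \int(B-B_\infty)\cdot\phi=\int\curl a_J\cdot(B^\phi-\phi)=\int_\Gamma J^\phi\cdot a_J .
\]
The right hand side is the symmetric bilinear form obtained by polarizing $M.$ By (a) it equals $\delta\int_\Gamma J^\phi\cdot\Lambda_\gamma J+o(\delta).$ Thus the harmonic fields $(B-B_\infty)/\delta$ converge as distributions in $\bbR^3\setminus\overline\Omega,$ and hence locally uniformly. This proves (c). \qed

\subsection{The BCS kernel and the anomalous skin effect}

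In the BCS theory, the exponential in~\eqref{pippard} is replaced by a positive, summable combination of exponentials, one for each Matsubara frequency, see~\cite{AGD}. After absorbing a constant into $\mu,$ it has the form $\int e^{-|R|/(t\xi)}\,d\Pi(t),$ with $\Pi$ a probability measure on $(0,1].$

\begin{corollary}\label{cor:bcs}
For any fixed such $\Pi,$ Theorem~\ref{thm:main} holds with $q_c$ replaced by $\int q_{c/t}\,d\Pi(t).$ In particular, $\Lambda_0$ and $\Lambda_\infty$ do not depend on $\Pi.$
\end{corollary}

\begin{proof}
Write $Q_\xi$ to show the dependence on $\xi.$ The new form is $\int Q_{t\xi}\,d\Pi.$ Proposition~\ref{prop:upper} extends to it by dominated convergence. The kernel in~\eqref{chords} has Fourier transform $\xi/(1+\xi^2k^2),$ and so $Q_{t\xi}\ge tQ_\xi.$ Hence Lemma~\ref{lem:apriori} and Proposition~\ref{prop:compact} remain valid. For each $t$ we apply Proposition~\ref{prop:lower} to $Q_{t\xi},$ along a subsequence that realizes $\liminf\delta^{-4}Q_{t\xi}(a);$ there is nothing to prove if this limit is infinite. Fatou's lemma gives the lower bound for the new form. The rest of the proof is unchanged.
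\end{proof}

For a normal metal, with conductivity $\sigma_0,$ at a low frequency $\varpi,$ Chambers' formula leads to~\eqref{system}, with $\xi=\ell,$ and with $\mu$ replaced by $-3i\varpi\sigma_0/(4\pi\ell).$ For $s\in\bbC\setminus(-\infty,0],$ let $M(J;s\mu)=\int_\Gamma J\cdot a,$ where $a$ solves~\eqref{system} with $s\mu$ in place of $\mu.$

\begin{corollary}\label{cor:skin}
Fix $\xi,$ and let $\mu=\pi^{-2}\delta^{-3}\to\infty.$ Locally uniformly in $s,$
\[
 M(J;s\mu)=s^{-1/3}\,\delta\int_\Gamma J\cdot\Lambda_\infty J\,dy+o(\delta).
\]
\end{corollary}

\begin{proof}
Give $\cH$ the norm with $\mu=1.$ Then $Q$ is represented by a self adjoint operator with spectrum in $[0,1].$ By the spectral theorem the solution exists, and there is a finite positive measure, $\Sigma,$ such that
\[
 M(J;s\mu)=\int_{[0,1]}\frac{d\Sigma(t)}{1-t+s\mu t}.
\]
On compact sets of $s$ we have $|1-t+s\mu t|\ge C^{-1}(1-t+\mu t).$ Hence the analytic functions $M(J;s\mu)/\delta$ are locally bounded. They have the stated limit for $s>0,$ by Theorem~\ref{thm:main}, and Vitali's theorem completes the proof.
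\end{proof}

Polarizing, as before, gives Theorem~\ref{thm:main}(c) with $s^{-1/3}B_1$ in place of $B_1.$ Taking $s=-i,$ we see that the surface impedance in the extreme anomalous limit is $e^{-i\pi/3}\varpi\delta\,\Lambda_\infty.$ This is the value of Reuter and Sondheimer, multiplied in each principal direction by the factor $\sec^2$ in~\eqref{closed}.

\section{The Limit $\lL\to0^+$ for Reflecting Boundaries}\label{sec:reflect}

Now suppose that a fraction $p\in[0,1]$ of the electrons is reflected specularly. The chords in~\eqref{chords} are replaced by billiard trajectories, and the kernel by $\frac12p^ke^{-|s-s'|/\xi},$ where $k$ is the number of reflections between $s$ and $s'.$ Let
\[
 \sigma=\frac{1+p}{1-p},\qquad g^*(y,v)=g(y,v-2(v\cdot n)n)\ \text{ for }y\in\Gamma.
\]
Checking the jump conditions at a reflection shows that this kernel is the Green's function of
\[
 D_p(g)=\int_\Omega\!\int_{S^2}\Big(\xi|v\cdot\nabla g|^2+\frac{g^2}\xi\Big)
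 +\int_\Gamma\!\int_{S^2}|v\cdot n|\Big(\frac{(g+g^*)^2}{4\sigma}+\frac{\sigma(g-g^*)^2}4\Big).
\]
For $p=1$ the boundary integral is replaced by the constraint $g=g^*.$ We define $Q_p$ by~\eqref{dual}, with $D_p$ in place of $D,$ and then define $\cE_p$ and $M_p$ as before. For $p<1$ we have $\sigma^{-1}D\le D_p\le\sigma D,$ and so
\begin{equation}\label{compare}
 \sigma^{-1}Q\le Q_p\le\sigma Q .
\end{equation}
By Theorem~\ref{thm:main}, the penetration depth is therefore of order $\delta$ for every $p<1,$ and every body satisfying~\eqref{H}. For convex bodies we can say more.

\begin{theorem}\label{thm:reflect}
Let $\Omega$ be convex, with $\kappa>0$ everywhere. Fix $\xi$ and $\xi_0,$ and let $\lL\to0^+.$
\begin{enumerate}
\item[(a)] If $p<1,$ then
\[
 M_p(J)=\frac{\sqrt3}2\Big(\frac{1-p}{1+p}\Big)^{1/3}\delta\int_\Gamma|J|^2+o(\delta).
\]
\item[(b)] If $J\neq0,$ then $C^{-1}\lL^{4/5}\le M_1(J)\le C\lL^{4/5}.$
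\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
Replacing $\mu$ by $\sigma\mu$ replaces $\delta$ by $\sigma^{-1/3}\delta.$ So the lower bound for $M_p$ follows from $Q_p\le\sigma Q,$ and Theorems~\ref{thm:tensor} and~\ref{thm:main}.

By the other half of~\eqref{compare}, Lemma~\ref{lem:apriori} and Proposition~\ref{prop:compact} apply to approximate maximizers for $M_p.$ Consider the functions $g$ constructed above for $\gamma=\infty.$ As $\kappa>0,$ they are supported in a set of measure $O(\delta^{3/2}),$ on which $|g|+|v\cdot\nabla g|=O(\delta^{3/2}).$ The interior part of $D_p(g)$ is therefore $o(\delta^4).$

On $\Gamma,$ a reflection replaces $u=O(\sqrt\delta)$ by $-u.$ This changes $y,\omega,s$ and $\eta/\delta$ by $O(\sqrt\delta),$ so that $g-g^*=O(\delta^2).$ Hence
\[
 D_p(g)=\sigma^{-1}D(g)+o(\delta^4).
\]
The proof of Proposition~\ref{prop:lower} now gives $\liminf\delta^{-4}Q_p(a)\ge\sigma\bq(\alpha).$ On rescaling $\zeta,$ we see that replacing $\bq$ by $\sigma\bq$ multiplies the maximum in~\eqref{Lambda} by $\sigma^{-1/3}.$ This proves the upper bound.
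\end{proof}

\begin{proof}[Proof of (b)]
Let $\epsilon=\mu^{-2/5},$ which is a constant multiple of $\lL^{4/5}.$ Note that $M_1(J)$ is the supremum of $(\int_\Gamma J\cdot a)^2/\cE_1(a).$

\emph{The upper bound.} Choose $G\in C_c^\infty(\bbR)$ with $\pi\int_0^\infty\!\int_\bbR G(\zeta+w^2/2)\,dw\,d\zeta=1.$ In the coordinates of Section~\ref{sec:prelim}, let
\[
 g=\epsilon^{-3/2}\,\kappa^{-1/2}\,(\omega\cdot J(y))\;G\Big(\frac{z+u^2/2\kappa}\epsilon\Big).
\]
This function is even in $u,$ and so $g=g^*.$ Its support has measure $O(\epsilon^{3/2}).$ On the support, \eqref{flow} shows that $v\cdot\nabla(z+u^2/2\kappa)=O(\epsilon).$ Hence $D_1(g)\le C\epsilon^{-3/2}.$

The current $j=j_g$ is tangential, and is supported where $z\le C\epsilon.$ It satisfies
\[
 |j|+|\dv j|\le C/\epsilon,\qquad \int j\,dz=J+O(\epsilon).
\]
Let $a$ be a test field, and $A=Pa.$ Comparing $A$ with its boundary values, and using~\eqref{hodge} for a convex domain, we obtain
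\[
 \Big|\int_\Gamma J\cdot a-\langle j,A\rangle\Big|\le C\sqrt\epsilon\,\|A\|_{H^1}\le C\sqrt\epsilon\,\|\curl a\| .
\]
The field $j_0=j-Pj$ is tangent to $\Gamma,$ and $\|j_0\|_{H^1}\le C\epsilon^{-1/2}.$ Thus $\tilde g=g-\frac3{4\pi}v\cdot j_0$ satisfies $\tilde g=\tilde g^*,$ $j_{\tilde g}=Pj,$ and $D_1(\tilde g)\le C\epsilon^{-3/2}.$ It follows that
\[
 |\langle j,A\rangle|=|\langle Pj,a\rangle|\le C\epsilon^{-3/4}Q_1(a)^{1/2}=C\sqrt\epsilon\,(\mu Q_1(a))^{1/2}.
\]
These estimates show that $M_1(J)\le C\epsilon.$

\emph{The lower bound.} Choose $\varphi\in T$ with $\varphi(0)=1.$ Let $a=\epsilon\,\varphi(z/\epsilon)J(y)$ for $z\ge0,$ and $a=\epsilon\,\psi(z)J(y)$ for $z<0.$ Then $\int_\Gamma J\cdot a=\epsilon\int_\Gamma|J|^2,$ and $\|\curl a\|^2\le C\epsilon.$ It suffices to show that $Q_1(a)\le C\epsilon^{7/2}.$

Let $\Phi(\zeta)=\int_0^\zeta\varphi,$ which has compact support and vanishes at $0.$ Let $\vartheta$ be smooth, equal to $0$ near $0,$ and to 1 outside $[-1,1].$ Set
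\[
 f(x,v)=\epsilon^2\,\Phi(z/\epsilon)\,(v\cdot J(y))\,\frac{\vartheta(u/\sqrt\epsilon)}u,\qquad u=v\cdot\nabla z .
\]
Since $v\cdot\nabla u$ is bounded, we have
\[
 |v\cdot a-v\cdot\nabla f|\le C\epsilon\min(1,\epsilon/u^2)\,1_{z\le C\epsilon}.
\]
The square of the $L^2(\Omega\times S^2)$-norm of this difference is $O(\epsilon^{7/2}),$ and $\|f\|^2=O(\epsilon^{9/2}).$ As $f$ vanishes over $\Gamma,$ we can integrate by parts along the chords. For any admissible $g$ this gives
\[
 \langle j_g,a\rangle=\iint(v\cdot a-v\cdot\nabla f)\,g-\iint f\,v\cdot\nabla g\le C\epsilon^{7/4}D_1(g)^{1/2}.
\]
Hence $Q_1(a)\le C\epsilon^{7/2},$ as required.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

We have shown that a superconductor governed by the Pippard or BCS law tends to a perfect diamagnet as $\lL\to0^+.$ For diffuse scattering we have identified the boundary layer, and the first correction to the exterior field. The correction is found by solving one more magneto-static problem, with data given by the tensor $\Lambda_\gamma.$ No discretization of the layer, or of the volume integral in~\eqref{pippard}, is needed. The half-space formula is justified for a body of any shape satisfying~\eqref{H} when $\xi^2/\delta$ is small compared with the radii of curvature. Otherwise it fails, at leading order, on every saddle shaped or concave part of the boundary. This includes the inner side of a torus.

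Several questions are not settled here. Our method gives no rate for the remainders in Theorem~\ref{thm:main}. For $p=1$ we have found the order of the penetration depth, but not its coefficient. In that case the electrons follow geodesics of $\Gamma$ for a distance comparable to $\xi,$ and we expect the limiting boundary condition to be nonlocal along these geodesics. For $0<p<1,$ and a non-convex body, we have again found only the order. A grazing trajectory may return to graze the boundary after a reflection, as happens in a spherical shell, so the coefficient could depend on the billiard flow. Finally, we have taken the semiclassical law~\eqref{pippard}, and the reflection law, as given. It would be interesting to derive them from the microscopic theory in a bounded domain.

\appendix
\section{Proof of Lemma~\ref{lem:geo}}\label{app}

(a) By~\eqref{H}, the restriction of $z$ to a line has finitely many zeros, each of finite order. By Rolle's theorem, the sum of these orders bounds the number of zeros on all nearby lines. The set of lines that meet $\Gamma$ is compact.

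(b) Write $\Gamma$ locally as a graph. If the Hessian vanishes on a set of positive measure, then it vanishes to infinite order at a density point of that set. This contradicts~\eqref{H}.

(c) At a point of $\cS_0,$ the function $z(y+s\omega)$ has a non-degenerate double zero at $s=0,$ and its other zeros are simple. This condition is open in $\cS.$ By (b), $\kappa\ne0$ almost everywhere. Near a point where $\kappa\neq0,$ the lines $y+s\omega$ form a smooth hypersurface, $\Sigma_0,$ in the space of lines, which is parametrized by $(y,\omega).$ Write a variation of the line as $\dot L(s)=\dot L_0+s\dot L_1,$ with $\dot L_0,\dot L_1\perp\omega.$ The conormal to $\Sigma_0$ is $\dot L\mapsto n(y)\cdot\dot L(0).$

Suppose that the line also has contact of order $k\ge2$ at $x=y+s_1\omega,$ with $s_1\ne0.$ For nearby lines, $L,$ the equation $\pa_s^{k-1}z(L(s))=0$ determines a smooth function $s(L)$ near $s_1.$ Every nearby contact of order $k$ lies on the hypersurface $\{z(L(s(L)))=0\}.$ At the given line this hypersurface has conormal $\dot L\mapsto n(x)\cdot\dot L(s_1).$ As $s_1\neq0,$ the two conormals are independent, so the intersection with $\Sigma_0$ is locally a null subset of $\Sigma_0.$ Countably many such sets cover all the second contacts.

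(d) The argument for (b) shows that every plane section of $\Gamma$ has measure zero. By Fubini's theorem, for almost every pair the line through $y$ and $y'$ is transverse to $\Gamma$ at both of these points. Near such a pair, the map from pairs to lines is a diffeomorphism. The lines tangent to $\Gamma$ are the image of the three-dimensional manifold $\cS,$ and so form a null set in the four-dimensional space of lines. \qed

\begin{thebibliography}{99}

\bibitem{AGD} A.~A. Abrikosov, L.~P. Gorkov and I.~E. Dzyaloshinski, \emph{Methods of Quantum Field Theory in Statistical Physics}, Prentice-Hall, 1963.

\bibitem{BCS} J.~Bardeen, L.~N. Cooper and J.~R. Schrieffer, Theory of superconductivity, \emph{Phys. Rev.} 108 (1957), 1175--1204.

\bibitem{Ch} R.~G. Chambers, The anomalous skin effect, \emph{Proc. Roy. Soc. London A} 215 (1952), 481--497.

\bibitem{Di} R.~B. Dingle, The anomalous skin effect and the reflectivity of metals I, \emph{Physica} 19 (1953), 311.

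\bibitem{ERW} C.~L. Epstein, M.~Rachh and Y.~Wang, Type-I superconductors in the limit as the London penetration depth goes to 0, arXiv:2502.18809 (2025).

\bibitem{HJN} H.~Haddar, P.~Joly and H.-M. Nguyen, Generalized impedance boundary conditions for scattering problems from strongly absorbing obstacles: the case of Maxwell's equations, \emph{Math. Models Methods Appl. Sci.} 18 (2008), 1787--1827.

\bibitem{HL} L.~E. Hartmann and J.~M. Luttinger, Exact solution of the integral equation for the anomalous skin effect and cyclotron resonance in metals, \emph{Phys. Rev.} 151 (1966), 430--433.

\bibitem{MB} D.~C. Mattis and J.~Bardeen, Theory of the anomalous skin effect in normal and superconducting metals, \emph{Phys. Rev.} 111 (1958), 412--417.

\bibitem{Me} B.~E. Meierovich, The anomalous skin effect in thin cylindrical conductors, \emph{Sov. Phys. JETP} 30 (1970), 782.

\bibitem{Pi} A.~B. Pippard, An experimental and theoretical study of the relation between magnetic field and current in a superconductor, \emph{Proc. Roy. Soc. London A} 216 (1953), 547--568.

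\bibitem{RS} G.~E.~H. Reuter and E.~H. Sondheimer, The theory of the anomalous skin effect in metals, \emph{Proc. Roy. Soc. London A} 195 (1948), 336--364.

\bibitem{Su} A.~Suter et al., Direct observation of nonlocal effects in a superconductor, \emph{Phys. Rev. Lett.} 92 (2004), 087001.

\bibitem{Ta} M.~E. Taylor, \emph{Partial Differential Equations I: Basic Theory}, 2nd ed., Springer, 2011.

\bibitem{Ti} M.~Tinkham, \emph{Introduction to Superconductivity}, 2nd ed., Dover, 2004.

\bibitem{WG} L.~Wu and Y.~Guo, Geometric correction for diffusive expansion of steady neutron transport equation, \emph{Comm. Math. Phys.} 336 (2015), 1473--1553.

\bibitem{YMS} P.~S. Yapa, T.~Makaro and R.~de Sousa, Impact of nonlocal electrodynamics on flux noise and inductance of superconducting wires, arXiv:1806.09705 (2018).

\end{thebibliography}

\end{document}
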